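\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Degrees of Freedom of the Viscous Camassa--Holm Equations]
{The Optimal Dissipation Exponent for the Degrees of Freedom of the Three Dimensional Viscous Camassa--Holm Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the global attractor of the three dimensional viscous Camassa--Holm (Navier--Stokes-alpha) equations has fractal dimension at most $c_\eta(1+D)^{15/22+\eta}$ for every $\eta>0$, where $D$ is the dimensionless mean rate of energy dissipation. The bound of Foias, Holm and Titi is $cD^{3/4}$. For a fixed filter width, their Landau--Lifshitz count $(L/\ell_\epsilon)^3$ is thus replaced by $(L/\ell_\epsilon)^{30/11+\eta}$. Our estimate holds for every compact negatively invariant set, under steady or time-periodic forcing, and in this class the exponent $15/22$ is optimal: we construct periodic solutions with $D^{15/22-\eta}$ unstable Floquet multipliers.
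\end{abstract}

\maketitle

\section{Introduction}

The heuristic theory of Landau and Lifshitz assigns $(L/\ell_\epsilon)^3$ degrees of freedom to a turbulent flow of size $L$ and dissipation length $\ell_\epsilon$. To test such a count against the dimension of an attractor one needs a globally well-posed equation. The viscous Camassa--Holm, or NS-$\alpha$, equations, whose inviscid form comes from \cite{HMR}, have this property and retain vortex stretching.

Foias, Holm and Titi \cite{FHT1} proved global regularity for this model in a periodic box. They also bounded the fractal dimension of its global attractor $\cA$:
\begin{equation}\label{old}
d_F(\cA)\le cD^{3/4},\qquad
D=\frac1{\alpha_1^2\lambda_1}\Big(\frac1{\ell_\epsilon\lambda_1^{1/2}}\Big)^4 .
\end{equation}
Here $\alpha_1$ is the filter width, $\lambda_1=(2\pi/L)^2$, $\ell_\epsilon=(\nu^3/\bar\epsilon)^{1/4}$, and $\bar\epsilon$ is the largest mean dissipation rate on $\cA$. In \cite{FHT2} the same authors predicted $D^{1/2}$ degrees of freedom from a cascade argument, and noted that \eqref{old} might be improvable. See \cite{GHMP} for a numerical study. Gibbon and Holm \cite{GH} converted \eqref{old} into a bound $Re^{9/4}$ in the Reynolds number. Sharp estimates exist for the damped Euler--Bardina model \cite{IKZ}, but we know of no published improvement of the exponent in \eqref{old}.

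In this paper we lower the exponent $3/4$ to $15/22+\eta$ (Theorem~\ref{upper}). The estimate covers time-periodic forces and all compact negatively invariant sets, and in that generality $15/22$ cannot be lowered (Theorem~\ref{lower}). In particular, the cascade count $D^{1/2}$ does not bound the instability index of periodic solutions. We do not claim optimality for steady forces.

The proof of \eqref{old} combines the trace formula of \cite{CF} with the Lieb--Thirring inequality. It counts one mode per ball on which strain balances diffusion. However, a flow that stretches a perturbation also smooths it along the stretched direction, and we count one mode per long ellipsoid moving with the flow. These cells are anisotropic relatives of the skewed cylinders of Yang \cite{Y}. The passage from a mean value inequality to a dimension bound adapts an argument of Li \cite{Li}. The lower bound uses three ideas from dynamo theory: the periods of rest of Backus \cite{B}, the pulsed Beltrami waves of Bayly and Childress \cite{BC}, and traces of dynamo operators as in \cite{AG}.

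\section{Functional setting and preliminaries}

We choose units with $\nu=1$ and $L=2\pi$, and divide the equations of \cite{FHT1} by $\alpha_1^2$. On the periodic box $\Omega$ they become
\begin{equation}\label{eq}
\partial_tv-\Delta v-P(u\times\curl v)=f,\qquad v=(\kappa-\Delta)u,
\end{equation}
where $\kappa=\alpha_0^2/(\alpha_1^2\lambda_1)$. We use the following notation.

\begin{enumerate}
\item[(i)] $\HH^s$ is the space of divergence-free, mean-zero fields in $H^s(\Omega)^3$, with norm $\|(-\Delta)^{s/2}\cdot\|$. Here $\|\cdot\|$ is the $L^2$ norm, and $P$ is the projection onto $\HH^0$.
\item[(ii)] We put $h=(\nabla^2u,\kappa^{1/2}\nabla u)$ and $a(t)^2=\|h\|^2=\|\Delta u\|^2+\kappa\|\nabla u\|^2$.
\item[(iii)] The force $f\in L^\infty(\mathbb R;\HH^0)$ has a period $t_*>0$, which is arbitrary if $f$ is steady. The proof of global well-posedness in \cite{FHT1} applies to such forces. The solution in $C([0,t];\HH^1)\cap L^2(0,t;\HH^2)$ is a locally Lipschitz function of $u(0)\in\HH^1$. We write $S$ for the period map.
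\item[(iv)] $s_1\ge s_2\ge\dots$ denote singular values, and $\BB$ is the unit ball of $\mathbb R^3$.
\end{enumerate}

\begin{definition}
A compact set $\cX\subset\HH^1$ is negatively invariant if $\cX\subset S\cX$. With $\cX_n=\bigcap_{j=0}^nS^{-j}\cX$, its mean dissipation is
\[
D(\cX)=\limsup_{n\to\infty}\ \sup_{u(0)\in\cX_n}\frac1{nt_*}\int_0^{nt_*}a^2\,dt .
\]
\end{definition}

For a steady force, $D(\cA)$ is the number $D$ of \eqref{old}. Indeed, by the Krylov--Bogolyubov argument $D(\cA)$ is the mean of $a^2$ for an invariant measure, and by the ergodic theorem it is attained on one trajectory.

Linearize \eqref{eq} and pair $\delta v$ with a field $\varphi$. After reversing time and changing the sign of $u$, the adjoint equation is the case $\gamma=0$ of
\begin{equation}\label{adj}
\begin{gathered}
\partial_t\varphi+u\cdot\nabla\varphi-\varphi\cdot\nabla u-\Delta\varphi=\cR\varphi+\gamma\varphi,\\
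\cR\varphi=(\kappa-\Delta)^{-1}P(\varphi\times\curl v).
\end{gathered}
\end{equation}
The constant $\gamma\ge0$ multiplies solutions by $e^{\gamma t}$. Since
\[
P(\varphi\times\curl v)=P\big(\kappa\,\varphi\times\curl u+\partial_j(\varphi_j\Delta u)+\Delta u_j\nabla\varphi_j\big),
\]
we can write
\begin{equation}\label{R}
\cR\varphi=k_0*(\nabla\varphi\otimes h)+\sum_{j=1}^3\partial_jk_j*(\varphi\otimes h).
\end{equation}
The symbols of the $k_j$ vanish near $0$ and satisfy $|\partial^\beta\hat k_j|\le c_\beta|\xi|^{-2-|\beta|}$, uniformly in $\kappa$.

\begin{lemma}\label{energy}
Let $E\ge\max(1,\gamma)$ and $\cB=-\Delta(E-\Delta)^{-1}$. For a solution of \eqref{adj} and any splitting $\varphi=\varphi'+\varphi''$,
\begin{align}
\tfrac d{dt}\|\Delta\varphi\|^2+\|\nabla\Delta\varphi\|^2&\les(a^2+\gamma^2)\|\varphi\|_{H^{7/4}}^2,\label{e2}\\
\tfrac d{dt}\|\nabla\varphi\|^2&\le c_1(a^{4/3}+\gamma)\|\nabla\varphi\|^2,\label{e1}\\
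\tfrac d{dt}(\cB\varphi,\varphi)+\|\nabla\varphi\|^2&\les E\|\varphi\|^2+a^2\big(E^{-1}\|\varphi'\|_{L^3}^2+E^{-1/2}\|\varphi''\|^2\big).\label{e0}
\end{align}
\end{lemma}

\begin{proof}
We use $\|\nabla u\|_{L^6}\les a$ and $\operatorname{div}u=0$. When \eqref{adj} is tested with $\Delta^2\varphi$, the terms containing $u$ are $\les a(\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^3})\|\nabla\Delta\varphi\|$. When it is tested with $-\Delta\varphi$, they are $\les a\|\nabla\varphi\|\|\nabla\varphi\|_{L^3}$. The Sobolev and Young inequalities give \eqref{e2} and \eqref{e1}.

Now test with $\cB\varphi$, and note that $(\cB\nabla\varphi,\nabla\varphi)\ge\|\nabla\varphi\|^2-E\|\varphi\|^2$. It suffices to bound the three terms containing $u$ by
\[
ca\big(\|\nabla\varphi\|+E^{1/2}\|\varphi\|\big)\big(E^{-1/2}\|\varphi'\|_{L^3}+E^{-1/4}\|\varphi''\|\big).
\]
For the stretching term use H\"older's inequality and $E^{1/4}\|\varphi\|_{L^3}\les\|\nabla\varphi\|+E^{1/2}\|\varphi\|$. If $k$ is the kernel of $1-\cB$, the transport term is, up to sign,
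\[
\tfrac12\iint(u(x)-u(x'))\cdot\nabla k(x-x')\ \varphi(x)\cdot\varphi(x').
\]
It obeys the same bound, since $\|u(\cdot+y)-u\|_{L^6}\les a|y|$ and $\int|y||\nabla k|\les1$. Finally,
\[
|(\cR\varphi,\cB\varphi)|\les a\|\nabla\varphi\|\sum_j\big(\|k_j^**\cB\varphi\|_{L^\infty}+\|\nabla k_j^**\cB\varphi\|_{L^3}\big).
\]
By Bernstein's inequality, the dyadic frequency $n$ contributes to this sum at most $c(n\|\varphi'\|_{L^3}+n^{3/2}\|\varphi''\|)/(E+n^2)$. Summing over $n$ finishes the proof.
\end{proof}

The terms of \eqref{adj} containing $u$ map $\HH^2$ to $\HH^1$ with norm $\les a$. Hence \eqref{adj} is well posed in $\HH^2$, and its propagator depends continuously on $u\in L^2_t\HH^2$.

\section{Cells adapted to the flow}

In this section and the next, $\eta\in(0,1/100)$ is fixed, $E$ is large, and
\[
\delta=E^{-\eta},\quad\gamma=E^{5/6},\quad r_0=E^{-1/4},\quad R=(\log E)^{3/4},\quad\Lambda=300\log E.
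\]
The field $u\in L^2(0,T;\HH^2)$ is extended by zero in time. It is subject only to
\begin{equation}\label{hyp}
T\le E^\eta/\gamma,\qquad\int_0^Ta^2\,dt\le E.
\end{equation}
We write $X\lea Y$ if $X\le E^{o(1)}Y$ as $E\to\infty$, uniformly in $u$, $\kappa$, $T$, and the cells and solutions considered. For example, $e^{cR}\lea1$. Any quantity $\lea\delta$ tends to zero.

Let $u_\lambda$ be the spatial mollification of $u$ by a radial kernel supported in $\lambda\BB$. Put
\[
h_0=|h|^2+|\nabla u|^2+a^{-4}|\nabla u|^6,\qquad\mu(s,x)=\sum_\lambda\avg_{x+\lambda\BB}h_0(s,\cdot),
\]
where $\lambda$ runs over the dyadic numbers in $[E^{-3},8]$, and $h_0=0$ when $a=0$. Then $\iint\mu\lea E$.

\smallskip
\noindent\emph{Cells.} A cell $Q$ is given by an apex $z=(t,x)$ and a duration $\tau>0$. On $J=[t-\tau,t]$ let $X$ be the trajectory of $u_{\sqrt\tau}$ with $X(t)=x$. Let $M(s)=\nabla u_{\sqrt\tau}(s,X(s))$, and let $F(s,s')$ be the propagator of $\dot y=My$. For $J'\subset J$ put
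\[
C(s;J')=\int_{J'}F(s,s')F(s,s')^T\,ds',\qquad C(s)=C(s;J).
\]
Since $\det F=1$, the determinant of $C(s)$ is constant. Define
\begin{gather*}
V=\sqrt{\det C(s)},\qquad K^2=\tau^{-1}+\int_J|M|^2,\qquad r=VK^2,\\
\omega_Q(s)=\tr C(s)^{-1},\qquad|y|_s=|C(s)^{-1/2}y|,\\
\rho Q=\{(s,x'):s\in J,\ |x'-X(s)|_s\le\rho\},\\
H(s)^2=\frac1V\int_{\mathbb R^3}\mu(s,x')e^{-|x'-X(s)|_s}dx',\qquad m=V\|H\|^2 .
\end{gather*}
Norms of functions of $s$ alone are taken in $L^2(J)$. We also put $\ell(s,x')=\dot X(s)+M(s)(x'-X(s))$.

We have $|F(s,s')|\le e$ for $|s-s'|\le K^{-2}$. Therefore
\begin{equation}\label{thick}
C(s;J')\gtrsim\min(|J'|,K^{-2})\,I\qquad\text{for intervals }J'\ni s .
\end{equation}
So the semi-axes of $C(s)^{1/2}\BB$ are $\gtrsim1/K$ and $\les r$. Minkowski's determinant inequality and the identity $\omega_Q(s)=\tr(C(t)^{-1}F(t,s)F(t,s)^T)$ give
\begin{equation}\label{basic}
K^{-1}\le\tau^{1/2}\le V^{1/3}\le r,\qquad\omega_Q\les K^2,\qquad\int_J\omega_Q=3 .
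\end{equation}
We call $Q$ \emph{round} if $K^2\le2/\tau$. The four lengths in \eqref{basic} are then comparable. For every cell with $r\les1$,
\begin{equation}\label{tail}
m\lea E,\qquad\text{and the complement of $\Lambda Q$ contributes at most $E^{-100}$ to $m$.}
\end{equation}

\begin{definition}
A cell is admissible if $\tau\le1/\gamma$, $r\le1$, and
\begin{equation}\label{adm}
mr=(VK\|H\|)^2\le\delta^2r_0^2 .
\end{equation}
The maximal cell $Q(z)$ is the admissible cell of longest duration with apex $z$.
\end{definition}

These quantities are continuous in $\tau$. Since $|M|\les\tau^{-1/4}a$, cells with $\tau\le E^{-4}$ are round, and they are admissible by \eqref{tail}. Thus $Q(z)$ exists, with $\tau\ge E^{-4}$ and $K\les E^2$.

We measure a vector by its largest flux through a cell. For a positive matrix $C$ put
\[
[\varphi]_C=\sqrt{\det C}\,|C^{-1/2}\varphi|=\sup\{|\det(\varphi,b,b')|:b,b'\in C^{1/2}\BB\}.
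\]
The two expressions show that
\begin{equation}\label{mono}
[\varphi]_{C'}\le[\varphi]_C\le(\det C/\det C')^{1/2}[\varphi]_{C'}\qquad\text{if }C'\le C.
\end{equation}
Moreover $\omega_Q^{-1}|\varphi|\le[\varphi]_{C(s)}\le V\omega_Q^{1/2}|\varphi|$. For $Q=Q(z)$ we write $[\varphi]_z=[\varphi]_{C(t)}$ and $\omega(z)=\omega_Q(t)$.

\begin{lemma}\label{taylor}
Let $Q$ be maximal. At points $(s,x)\in5RQ$,
\begin{align}
\avg_{x+\lambda\BB}h_0&\lea(1+r/\lambda)H^2&&(\lambda\ge1/K),\label{T0}\\
|u_\lambda-\ell|\lea Hr^2,\quad|\nabla u_\lambda-M|&\lea Hr(1+(K\lambda)^{-1/2})&&(0<\lambda\le r),\label{T1}\\
|u-u_\lambda|+\lambda^j|\nabla^ju_\lambda|&\lea Hr^{1/2}\lambda^{3/2}&&(1/K\le\lambda\le r),\label{T2}
\end{align}
for each fixed $j\ge2$. If $\lambda\ge r/2$, then \eqref{T0} and \eqref{T1} hold on $2\Lambda Q$. Furthermore,
\begin{equation}\label{small}
r\le r_0,\qquad r^2\|H\|\lea\delta,\qquad\text{and}\quad VK^6\lea mE^2\ \text{ if $Q$ is not round.}
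\end{equation}
\end{lemma}

\begin{proof}
The set $x+(\lambda\BB\cap C(s)^{1/2}\BB)$ has volume $\gtrsim\min(V,\lambda K^{-2})=V\min(1,\lambda/r)$. On it, $\mu\gtrsim\avg_{x+\lambda\BB}h_0$. This gives \eqref{T0}. If $\lambda\ge r/2$ and $(s,x)\in2\Lambda Q$, then $x+\lambda\BB\subset x'+c\Lambda\lambda\BB$ for all $(s,x')\in1Q$, which gives \eqref{T0} in that case too.

Mollification preserves affine functions. Hence, for $\lambda/2\le\lambda'\le\lambda\le r$,
\[
|u_\lambda-u_{\lambda'}|+\lambda|\nabla(u_\lambda-u_{\lambda'})|+\lambda^j|\nabla^ju_\lambda|
\les\lambda^{1/2}\|h\|_{L^2(x+\lambda\BB)}\lea H(r\lambda)^{1/2}(\lambda+K^{-1}).
\]
Summing over dyadic scales gives \eqref{T2}. It also compares $u_\lambda$ with $u_r$ at $x$, and $u_{\sqrt\tau}$ with $u_r$ at $X(s)$. Taylor's formula with $|\nabla^2u_r|\lea H$ then gives \eqref{T1}.

For round cells \eqref{small} follows from $r\les\gamma^{-1/2}$ and $r^2\les VK$. Otherwise $K^2\le2\|M\|^2$. By \eqref{T0} and \eqref{T1} with $\lambda=r$,
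\[
|M|\lea Hr+\min(H,H^{1/3}a^{2/3}).
\]
The first alternative gives $K^2\lea m/V$, that is, $r\lea m$. With \eqref{adm} this yields $r\lea\delta r_0$. The second gives $K^2\lea mrK^2+(m/V)^{1/3}E^{2/3}$, so $rK^4=VK^6\lea mE^2$. Taking a geometric mean, $rK^2\lea mE$. Hence $r^4\|H\|^2=mr^3K^2\lea(mr)^2E\le\delta^4$.
\end{proof}

In particular, a maximal cell has either $\tau=1/\gamma$ or equality in \eqref{adm}.

\begin{lemma}\label{stab}
Let $Q$ be maximal, and let $\tilde X$ be a trajectory of $u_\lambda$ on an interval $J'\subset J$, with associated matrices $\tilde M,\tilde F,\tilde C$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\lambda=|J'|^{1/2}$ and $\tilde X$ meets $3RQ$;
\item[(b)] $J'=J$, $r/2\le\lambda\le r$, and $\tilde X$ meets $\Lambda Q$.
\end{enumerate}
Then, for some $\delta'\lea\delta$, the function $|\tilde X-X|_s$ varies by at most $\delta'$ on $J'$, $\|\tilde M-M\|_{L^2(J')}\le\delta'/\lambda$, and
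\[
(1-\delta')C(s;J')\le\tilde C(s;J')\le(1+\delta')C(s;J')\qquad(s\in J').
\]
\end{lemma}

\begin{proof}
The norms $|\cdot|_s$ are preserved by $F$. As long as \eqref{T1} applies, the derivative of $|\tilde X-X|_s$ is therefore $\lea\omega_Q^{1/2}Hr^2$ in absolute value. Its integral is $\lea\delta$ by \eqref{basic} and \eqref{small}. So \eqref{T1} applies on all of $J'$.

Put $r'=\lambda$ if $|J'|<K^{-2}$, and $r'=r$ otherwise. Then $C'=C(s;J')\les r'^2I$, and \eqref{T1} gives $\|\tilde M-M\|_{L^2(J')}\lea\delta/r'$. As in \eqref{basic}, $\int_{J'}\tr C'^{-1}=3$. Hence
\[
\int_{J'}|C'^{-1/2}(\tilde M-M)C'^{1/2}|\,ds\lea\delta .
\]
By Gronwall's inequality, $\tilde F(s,s')F(s,s')^{-1}-I$ has operator norm $\lea\delta$ with respect to $|C(s;J')^{-1/2}\cdot|$. Inserting this in the definition of $\tilde C$ gives the last claim.
\end{proof}

\begin{lemma}\label{compare}
Let $Q$ be maximal and $C^-(s)=C(s;[t-\tau,s])$. If $z'=(s,x')\in3RQ$ and $s>t-\tau$, then $[\,\cdot\,]_{C^-(s)}\lea[\,\cdot\,]_{z'}$.
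\end{lemma}

\begin{proof}
Let $Q'$ be a cell with apex $z'$ and time interval $J'\subset J$, and denote its quantities by primes. By Lemma~\ref{stab}(a), either $Q'$ is round or $K'\les K$. In both cases \eqref{basic} gives $r'\les(V'/V)^{1/3}r$. On $\Lambda Q'$, the exponential weight of $Q'$ is at most $ce^{3R}$ times that of $Q$. So $m'\lea m+E^{-100}$ by \eqref{tail}.

It follows that there is $\theta\in(0,1)$, with $1/\theta\lea1$, such that $Q'$ is admissible whenever $V'\le2\theta V$. Choose $J'$ with $\det C(s;J')=\theta^2\det C^-(s)$. By \eqref{mono} and Lemma~\ref{stab}, $[\,\cdot\,]_{C^-(s)}\lea[\,\cdot\,]_{C'(s)}$. Since $Q'$ is admissible, Lemma~\ref{stab}(a) applied to $Q(z')$ gives $[\,\cdot\,]_{C'(s)}\les[\,\cdot\,]_{z'}$.
\end{proof}

The space-time density of maximal cells is described by
\[
\varrho(s,x)=\sup\{\omega_Q(s)/V:\ Q\text{ maximal with apex time in }[0,T],\ (s,x)\in2RQ\}.
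\]
Its superlevel sets are projections of Borel sets, so it is measurable.

\begin{lemma}\label{count}
We have
\[
\int_0^T\!\!\int_\Omega\varrho\lea E^{5/4+3\eta},\qquad\int_0^T\!\!\int_\Omega\omega^2\lea E^{1+3\eta}.
\]
For each $t$ there is a partition $\Omega=\Omega'\cup\Omega''$ with $\|\omega(t)\|_{L^3(\Omega')}\lea E$ and $\|\omega(t)\|_{L^2(\Omega'')}^2\lea E^{3/2+2\eta}$.
\end{lemma}

\begin{proof}
Fix $z_*=(s_*,x_*)$ and consider the maximal cells with $z_*\in\Lambda Q$. For each choose a dyadic $\lambda\in[r/2,r]$, and let $\tilde X$ be the trajectory of $u_\lambda$ through $z_*$. By Lemma~\ref{stab}(b) and \eqref{thick}, $C(s_*)$ is comparable to the sum of
\[
\tilde C(s_*;J\cap\{s\le s_*\})+E^{-5}I\quad\text{and}\quad\tilde C(s_*;J\cap\{s\ge s_*\})+E^{-5}I .
\]
For fixed $\lambda$, each of these matrices ranges over a totally ordered family. Ordered matrices with comparable determinants are comparable. Sort the cells by $\lambda$ and by the dyadic sizes of the two determinants. This gives $O(\log^3E)$ classes.

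Within a class, all $C(s)$ are comparable to one matrix $C_*(s)$, transported by $\tilde F$. All the sets $\Lambda Q$ lie in one tube with sections of volume $\lea V$. The intervals $J$ all contain $s_*$, so by \eqref{basic} the integral of $\tr C_*^{-1}$ over their union is $\les1$. Consequently
\begin{equation}\label{schur}
\iint\sup_{Q:\ z_*,(s,x)\in\Lambda Q}\frac{\omega_Q(s)}V\,dx\,ds\lea1,\qquad
\int_{\{x:\ z_*\in\Lambda Q(t,x)\}}\frac{dx}{V(t,x)}\lea1 .
\end{equation}

Every maximal cell satisfies $\iint_{\Lambda Q}(\mu+E\gamma)\gtrsim\delta^2r_0$. If $\tau=1/\gamma$, this follows from $V\ge\gamma^{-3/2}$. Otherwise it follows from $m=\delta^2r_0^2/r\ge\delta^2r_0$ and \eqref{tail}. Fubini's theorem and \eqref{schur} now give
\[
\iint\varrho\lea\delta^{-2}r_0^{-1}\int_{-1/\gamma}^T\int_\Omega(\mu+E\gamma)\lea E^{5/4+3\eta}.
\]
The second claim follows from $\omega^2\les r\,\omega/V\le r_0\varrho$.

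The second part of \eqref{schur} gives $\int_\Omega(m/V)\,dx\lea E$ at each time. Let $\Omega''$ be the set where $Q(t,x)$ is round and $\tau<1/\gamma$. There $K^4\les1/(rV)=\delta^{-2}r_0^{-2}m/V$. On $\Omega'$, either $K^2\le2\gamma\le E$, or $K^6\lea E^2m/V$ by \eqref{small}. Since $\omega\les K^2$, the last claim follows.
\end{proof}

\section{A mean value inequality}

For dyadic $\rho\in[r_0,1]$, let $\cR_\rho$ be obtained from \eqref{R} by keeping the Littlewood--Paley piece of the symbols at $|\xi|\sim1/\rho$. Let $\Pi_\rho(s)$ be the projection in $\HH^1$ onto the orthogonal complement of $\ker\cR_\rho(s)$. Its rank is $\les\rho^{-3}$. On solutions of \eqref{adj} define the quadratic form
\[
p_t=\|\Delta\varphi(0)\|^2+\int_0^t\Big(\int_\Omega\varrho\,[\varphi]_{(s,x)}^2dx+r_0^3\|\nabla\varphi\|^2+r_0^2\sum_\rho\rho\|\nabla\Pi_\rho\varphi\|^2\Big)ds .
\]

\begin{theorem}\label{mean}
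Assume \eqref{hyp}. For $0\le t\le T$ and $x\in\Omega$,
\[
[\varphi(t,x)]_{(t,x)}^2\lea p_t,\qquad\|\Delta\varphi(t)\|^2\lea E^{16}p_t .
\]
\end{theorem}

\begin{proof}
Fix a final time $\bar t\le T$ and write $p=p_{\bar t}$. For $s<0$ set $\varphi(s)=e^{|s|\Delta}\varphi(0)$. This adds to \eqref{adj} a source $f_0$ with $\int_{-1/\gamma}^0\|f_0\|_{L^\infty}\les p^{1/2}$. On $[-1/\gamma,\bar t\,]$ put
\[
Y=\sup_z[\varphi(z)]_z,\qquad\|\varphi\|_*=\|\varphi\|_{L^\infty\HH^2}+\|\varphi\|_{L^2\HH^3}.
\]
By \eqref{e2} and interpolation, $\|\varphi\|_*^2\les p+E\|\varphi\|_*^{7/4}\sup_s\|\varphi\|^{1/4}$. Since $|\varphi|\le\omega Y\les E^4Y$,
\begin{equation}\label{star}
\|\varphi\|_*\les p^{1/2}+E^8Y .
\end{equation}
Put $Z=\delta Y+p^{1/2}+E^{-20}\|\varphi\|_*$. We shall prove that $[\varphi(z)]_z\lea Z$ for $z=(t,x)$ with $0\le t\le\bar t$. For $t<0$ this is trivial. Together with \eqref{star} it gives $Y\lea p^{1/2}$, and hence the theorem.

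Let $Q=Q(z)$, and abbreviate $[\,\cdot\,]=[\,\cdot\,]_{C(s)}$. Define $s_0$ by $\int_{t-\tau}^{s_0}\omega_Q=1/4$. We work on $[s_0,t]\times\mathbb R^3$, where $C^-(s)\gtrsim K^{-2}I$ by \eqref{thick} and \eqref{basic}. Put
\[
\lambda(s)=\max\big(K^{-1},K^2\sqrt{\det C^-(s)}\big)\le r.
\]
Then $C^-(s)\les\lambda(s)^2I$. Lemma~\ref{compare} and \eqref{mono} give
\begin{equation}\label{apriori}
|\varphi|\lea K^2Y,\qquad[\varphi]\lea(r/\lambda)Y\qquad\text{on }3RQ .
\end{equation}

\smallskip
\noindent\emph{The frozen equation.}
Let $B(s)=C(t)^{-1/2}F(t,s)$. Use the coordinate $y=B(s)(x-X(s))$ and the unknown $VB(s)\varphi$, whose lengths are $|x-X(s)|_s$ and $[\varphi]$. In these variables
\[
\mathcal L=\partial_s+\ell\cdot\nabla-M-\Delta-\gamma
\]
is a scalar heat operator. Its propagator from $s'$ to $s$ is the factor $e^{\gamma(s-s')}\le e$ times convolution with the Gaussian of covariance $2\Gamma(s',s)$, where
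\[
\Gamma(s',s)=\int_{s'}^sBB^T\le I .
\]

Put $\varepsilon=E^{-300}$. Let $G$ be the Duhamel operator of $\mathcal L$ from time $s_0$, followed by convolution in $y$ with the Gaussian of covariance $2\varepsilon^2I$. Let $W=\exp(-(\log E)^{1/3}|y|)$. For fields $e$ and sources $g=g_0+\partial_{x_j}g_j$ define
\begin{align*}
\|e\|_Q&=\|W[e]\|_{L^\infty}+(K^2\tau)^{-1/2}\|W[\nabla_xe]\|_{L^2_sL^\infty_x},\\
\cN(g)&=\|W[g_0]\|_{L^1_sL^\infty_x}+\sum_j\|W[g_j]\|_{L^2_sL^\infty_x}.
\end{align*}
We claim that
\begin{equation}\label{duh}
\|Gg\|_Q\lea\cN(g).
\end{equation}

In each convolution the weight costs a factor $\exp(c(\log E)^{2/3})\lea1$. An $x$-derivative at time $s'$ costs $n_0=|(\Gamma+\varepsilon^2)^{-1/2}B(s')|$, and one at time $s$ costs $n_1=|(\Gamma+\varepsilon^2)^{-1/2}B(s)|$. In the Hilbert--Schmidt norm, $-n_0^2$ and $n_1^2$ are the derivatives of $\log\det(\Gamma+\varepsilon^2)$ in $s'$ and $s$. So $\int n_0^2\,ds'$ and $\int n_1^2\,ds$ are $\les\log E$. This proves all of \eqref{duh} except the gradient bound for $g_j$, whose kernel is $n_0n_1$. Where $s-s'\ge K^{-2}$, use $n_1\les K$ and the Cauchy--Schwarz inequality. Elsewhere \eqref{thick} gives $n_0n_1\les\min((s-s')^{-1},K^2\varepsilon^{-2})$, whose integral is $\les\log E$. This proves the claim.

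\smallskip
\noindent\emph{The error terms.}
Let $\chi$ be a smooth cutoff, equal to $1$ on $\BB$ and supported in $2\BB$. Put $w=\chi(y/R)(u_{\lambda(s)}-\ell)$. Then $\mathcal L\varphi=-\partial_j(w_j\varphi)+g$, where
\[
g=-\partial_j\big((u-\ell-w)_j\varphi\big)+(\nabla u_{1/K}-M)\varphi+\partial_j\big(\varphi_j(u-u_{1/K})\big)+\cR\varphi+f_0 .
\]
With $Y_1=(K^6\tau)^{-1/2}\|W\nabla\varphi\|_{L^2_sL^\infty_x}$, we claim that
\begin{equation}\label{src}
\cN(g)\lea Z+\delta Y_1 .
\end{equation}
Outside $RQ$, the function $(1+|y|)W$ is smaller than any power of $E$. After division by $1+|y|$, all the terms below have unweighted norms at most $E^c\|\varphi\|_*$. So only $RQ$ matters. There \eqref{T1}, \eqref{T2} and \eqref{apriori} give
\begin{align*}
[(u-u_\lambda)_j\varphi]&\lea Hr^{1/2}\lambda^{3/2}\,(r/\lambda)Y\le Hr^2Y,\\
[(\nabla u_{1/K}-M)\varphi]&\lea V\omega_Q^{1/2}\,Hr\,K^2Y=\omega_Q^{1/2}Hr^2Y,\\
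[\varphi_j(u-u_{1/K})]&\lea VK\,Hr^{1/2}K^{-3/2}\,K^2Y\le Hr^2Y .
\end{align*}
By \eqref{basic} and \eqref{small}, these three terms contribute $\lea\delta Y$.

The kernels of $\cR-\sum\cR_\rho$ satisfy $|k_j|+|x||\nabla k_j|\les|x|^{-1}(1+|x|/r_0)^{-8}$. Split them with the cutoff $\chi(Kx)$. The inner parts have $L^2$ norm $\les K^{-1/2}$, and $\|h\|_{L^2(x+2K^{-1}\BB)}\lea HV^{1/2}$ by \eqref{T0}. The inner terms with $j\ge1$ therefore obey the third bound above. The inner term with $j=0$ contributes
\[
\lea VK\cdot K^{-1/2}V^{1/2}\|H\|\cdot K^3\tau^{1/2}Y_1=r^{3/2}(K\tau)^{1/2}\|H\|Y_1\lea\delta Y_1,
\]
because $K\tau\le K^2\tau^{3/2}\le r$.

For the outer parts, put the derivative on the kernel and sum over dyadic shells of radius $\rho\gtrsim1/K$. We have $\|h\|_{L^2(x+\rho\BB)}\lea H\rho(\rho+r)^{1/2}$. By Sobolev's inequality,
\[
\|\nabla\varphi\|_{L^2(x+\rho\BB)}+\rho^{-1}\|\varphi\|_{L^2(x+\rho\BB)}\les(1+\rho)^{3/2}\|\nabla\varphi\|.
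\]
So the outer terms are pointwise $\lea Hr_0^{1/2}\|\nabla\varphi\|$. The same computation, applied to $\cR_\rho\varphi=\cR_\rho\Pi_\rho\varphi$, gives $|\cR_\rho\varphi|\lea H\rho^{1/2}\|\nabla\Pi_\rho\varphi\|$. Since $[\,\cdot\,]\les VK|\cdot|$ and $VK\|H\|\le r_0$, these terms contribute $\lea p^{1/2}$. So does $f_0$, and \eqref{src} follows.

\smallskip
\noindent\emph{The smooth part.}
Put $\cK\psi=-G\partial_j(w_j\psi)$. Since $|w|\lea Hr^2$, this operator has norm $\lea\delta$ for $\|\cdot\|_Q$. Let $\varphi_\varepsilon$ be $\varphi$ mollified as in the definition of $G$. Let $\varphi^0$ be the mollified solution of $\mathcal L\varphi^0=0$ with data $\varphi(s_0)$. Duhamel's formula reads $\varphi_\varepsilon=\varphi^0+\cK\varphi+Gg$. Hence
\[
\varphi=\psi+e,\qquad\psi=(1-\cK)^{-1}\varphi^0,\qquad e=(1-\cK)^{-1}(Gg+\varphi-\varphi_\varepsilon).
\]
Since $H^2\subset C^{1/2}$, we have $\|\varphi-\varphi_\varepsilon\|_Q\les\varepsilon^{1/2}\|\varphi\|_*$. Thus
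\begin{equation}\label{err}
\|e\|_Q\lea Z+\delta Y_1 .
\end{equation}

Let $\mathcal E_s=\Gamma(s_0,s)^{1/2}\BB$. Let $\|\psi\|_{(n)}$ be the unweighted supremum of $[\partial_{b_1}\cdots\partial_{b_i}\psi(s)]$ over $s$, $y$, $i\le n$, and $y$-directions $b_1,\dots,b_i\in\mathcal E_s$. Gaussian smoothing gives $\|\varphi^0\|_{(n)}\le c_n\|\varphi\|_*$.

Each $b\in\mathcal E_s$ is the sum of a vector in $\mathcal E_{s'}$ and a vector in $\Gamma(s',s)^{1/2}\BB$. In the Duhamel integral, the second derivative falls on the Gaussian at bounded cost, and the first falls on the source at time $s'$. Vectors in $\mathcal E_{s'}$ have $x$-length $\les\lambda(s')$. By \eqref{T1} and \eqref{T2}, the corresponding derivatives of $w$ are $\lea Hr^2$. So, for each fixed $n$, $\cK$ also has norm $\lea\delta$ for $\|\cdot\|_{(n)}$. For large $E$ we conclude that $\|\psi\|_{(n)}\le2c_n\|\varphi\|_*$.

Taylor expansion on $y+\theta\mathcal E_s$ gives, for $b\in\mathcal E_s$ and $0<\theta<1$,
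\begin{equation}\label{interp}
[\psi(y)]+[\partial_b\psi(y)]\le c_n\theta^{-5/2}\big(\avg_{y+\mathcal E_s}[\psi]^2\big)^{1/2}+c_n\theta^{n-1}\|\varphi\|_* .
\end{equation}
The same holds for $|\cdot|$, with a factor $cK^2$ in the last term. Take $\theta^{n-1}=E^{-100}$. Since $n$ is arbitrary, the factor in front of the average may be taken $\lea1$.

By \eqref{apriori}, $W|\psi|\lea K^2(Y+\|e\|_Q+Z)$. By \eqref{thick}, $\mathcal E_s$ contains an $x$-ball of radius $c\min(K^{-1},(s-s_0)^{1/2})$. So \eqref{interp} yields
\[
W|\nabla\psi|\lea\big(K+(s-s_0)^{-1/2}\big)K^2(Y+\|e\|_Q+Z).
\]
We use this for $s\ge s_0+\varepsilon$. On $[s_0,s_0+\varepsilon]$, Agmon's inequality gives $\|\nabla\varphi\|_{L^2L^\infty}\les\varepsilon^{1/4}\|\varphi\|_*$. As $|\nabla e|\les K^2[\nabla e]$, we get $Y_1\lea Y+\|e\|_Q+Z$. With \eqref{src} and \eqref{err}, this gives
\[
\|e\|_Q+\cN(g)\lea Z .
\]

\smallskip
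\noindent\emph{Conclusion.}
Let $J_1$ be the final part of $J$ with $\int_{J_1}\omega_Q=1/2$. For $s\in J_1$ we have $\Gamma(s_0,s)\ge I/4$, so $\lambda(s)\gtrsim r$. By \eqref{apriori}, the source $\partial_j(w_j\varphi)$ restricted to $J_1$ has $\cN\lea\delta Y$. Apply Duhamel's formula from any $s\in J_1$ to $t$, and then use \eqref{interp}:
\[
[\varphi(z)]_z^2\lea\sup_xW^2[\varphi(s)]^2+Z^2\lea\frac1V\int_{|x-X(s)|_s\le2R}[\varphi(s,x)]^2dx+Z^2 .
\]
In the integral, $[\,\cdot\,]\lea[\,\cdot\,]_{(s,x)}$ by Lemma~\ref{compare}. Average over $J_1$ with the measure $2\omega_Q\,ds$. Since $\omega_Q/V\le\varrho$ on $2RQ$, and $[\varphi]^2\les p$ at negative times, the right side is $\lea Z^2$.
\end{proof}

\section{The dimension of the global attractor}

\begin{lemma}\label{volume}
Assume \eqref{hyp}, with $E\ge E_0(\eta)$. The propagator in $\HH^2$ over $[0,T]$ of \eqref{adj}, without the term $\gamma\varphi$, satisfies for every $N$
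\[
\sum_{j\le N}\log s_j\le-\gamma TN+9N\log E+E^{5/4+4\eta}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ solve $\dot\vartheta+c_1(a^{4/3}+\gamma)\vartheta=r_0^3$, $\vartheta(0)=r_0^3$. Then $0<\vartheta\le2r_0^3$. Dividing the equation by $\vartheta$ gives
\begin{equation}\label{theta}
\int_0^T\frac{dt}\vartheta\les r_0^{-3}\big(E^{2/3}T^{1/3}+E^\eta\big)\les E^{5/4}.
\end{equation}
On an $N$-dimensional space of solutions of \eqref{adj}, consider the positive form
\[
q_t=p_t+2r_0^3(\cB\varphi(t),\varphi(t))+\vartheta(t)\|\nabla\varphi(t)\|^2 .
\]
By \eqref{e1} and \eqref{e0}, with the partition from Lemma~\ref{count},
\begin{multline*}
\dot q_t\les\int_\Omega\varrho[\varphi]_z^2+r_0^2\sum_\rho\rho\|\nabla\Pi_\rho\varphi\|^2\\
+r_0^3\Big(E\|\varphi\|^2+a^2E^{-1}\|\varphi\|_{L^3(\Omega')}^2+a^2E^{-1/2}\|\varphi\|_{L^2(\Omega'')}^2\Big).
\end{multline*}
The derivative of $\log\det q_t$ is the sum of $\dot q_t$ over a $q_t$-orthonormal basis $\varphi^1,\dots,\varphi^N$.

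The form $[\varphi(z)]_z^2$ has rank at most $3$ and is $\lea q_t$, by Theorem~\ref{mean}. Therefore
\[
\sum_j[\varphi^j(z)]_z^2\lea1,\qquad\sum_j|\varphi^j(z)|^2\lea\omega(z)^2 .
\]
Likewise $\sum_j\|\nabla\Pi_\rho\varphi^j\|^2\les\rho^{-3}/\vartheta$. To handle the $L^3$ term, write the trace of $\dot q_t$ as its mean value at $\sum\pm\varphi^j$ over random signs, and use Khintchine's inequality. Lemma~\ref{count} and \eqref{theta} then give
\[
\log\frac{\det q_T}{\det q_0}\lea\iint\varrho+\int_0^T\frac{dt}\vartheta+r_0^3E^{2+3\eta}\lea E^{5/4+3\eta}.
\]
Finally, $q_0\le4\|\Delta\varphi(0)\|^2$ and $\|\Delta\varphi(T)\|^2\lea E^{16}q_T$. Taking determinants and removing the factor $e^{\gamma T}$ proves the lemma.
\end{proof}

\begin{theorem}\label{upper}
For every $\eta>0$ there is a constant $c_\eta$, depending only on $\eta$, such that every compact negatively invariant set of \eqref{eq} satisfies
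\[
d_H(\cX)\le d_F(\cX)\le c_\eta\big(1+D(\cX)\big)^{15/22+\eta}.
\]
In particular, for a steady force the global attractor satisfies
\[
d_F(\cA)\le c_\eta\bigg(1+\frac1{\alpha_1^2\lambda_1}\Big(\frac1{\ell_\epsilon\lambda_1^{1/2}}\Big)^4\bigg)^{15/22+\eta}.
\]
\end{theorem}

\begin{proof}
Let $\eta<1/100$, and let $E\ge E_0(\eta)$ be minimal with $E^{11/6-\eta}\ge D(\cX)+1$. Let $n$ be large, $t=nt_*$, and $u(0)\in\cX_n$. Then $[0,t]$ splits into at most $3t\gamma E^{-\eta}$ intervals satisfying \eqref{hyp}.

Give $\HH^0$ the equivalent norm $\|\Delta^{-1}(\kappa-\Delta)\cdot\|$, which is dual to that of $\HH^2$ under the pairing $(\delta v,\varphi)$. Adjoint operators have the same singular values, and $s_1\cdots s_N$ is submultiplicative. So Lemma~\ref{volume} gives, for the derivative of $S^n$ and every $N$,
\[
\sum_{j\le N}\log s_j\le-\beta(N-N_*),\qquad\beta=\gamma t/2,\quad N_*=6E^{5/4+3\eta}.
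\]

An ellipsoid with semi-axes $s_j$ can be covered by at most $\prod_{s_j>\rho}(3s_j/\rho)$ balls of radius $2\rho$. For $\rho=3e^{-\beta}$ this number is at most $e^{\beta N_*}$. The difference of two solutions solves the equation linearized about their mean. By continuity of the propagator, $S^n$ is therefore uniformly differentiable in $\HH^0$ on the compact set $\cX_n$.

Since $\cX=S^n\cX_n$, a cover of $\cX$ by balls of small radius $\varepsilon$ yields a cover by $e^{\beta N_*}$ times as many balls of radius $13e^{-\beta}\varepsilon$. Iterating, and then letting $n\to\infty$, we obtain $d_F(\cX)\le N_*$ in $\HH^0$.

The dimension in $\HH^1$ is the same. Indeed, by duality the $\HH^0$ distance of two data in $\cX$ controls the $L^2(0,t_*;\HH^1)$ distance of the solutions. So $S$ is Lipschitz on $\cX$ from $\HH^0$ to $\HH^1$. The theorem follows, since $(5/4+3\eta)/(11/6-\eta)\to15/22$ as $\eta\to0$.
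\end{proof}

\begin{remark}
For fixed $\alpha_0$ and $\alpha_1$, the energy estimate of \cite{FHT1} gives $D\les Gr^2$, where $Gr$ is the Grashof number. So the bound $Gr^{3/2}$ of that paper becomes $Gr^{15/11+\eta}$. For narrow-band forces $D\les Re^3$ by \cite{GH}, with $Re$ the largest Reynolds number on $\cA$. So $Re^{9/4}$ becomes $Re^{45/22+\eta}$.
\end{remark}

\section{Optimality of the exponent}

\begin{theorem}\label{lower}
Fix $\kappa>0$ and $\eta>0$. For every sufficiently large $D$ there are a smooth time-periodic force and a periodic solution of \eqref{eq} for which the mean of $a^2$ is at most $D$, and which has at least $D^{15/22-\eta}$ Floquet multipliers outside the unit circle, counted with multiplicity. Consequently, taking the supremum over all periodic forces and compact negatively invariant sets,
\[
\sup\{d_F(\cX):D(\cX)\le D\}=D^{15/22+o(1)}\qquad(D\to\infty),
\]
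and the same holds for $d_H$.
\end{theorem}

\begin{proof}
Every smooth periodic $u$ solves \eqref{eq} for some $f$. It therefore suffices to construct $u$ for which the period map of \eqref{adj}, with $\gamma=0$, has that many unstable eigenvalues. The notation for cells is not used below. Fix a large even integer $m$ and a large number $j$. Let $b\to\infty$, and put
\[
\sigma=b^{3m/2},\qquad k=b\sigma^5 .
\]
Constants in $\les$ may depend on $m,j,\kappa$. The constants $c_2,c_3$ are absolute.

\smallskip
\noindent\emph{Stretching.}
Let $\theta_0=1/(100m)$. Let $g$ be smooth, odd and $2\pi$-periodic, with $g(x)=x$ for $|x|\le\pi-\theta_0$. Let $\Phi$ consist of $m$ repetitions of the three successive shears
\[
x_1\mapsto x_1+bg(x_3),\qquad x_2\mapsto x_2+bg(x_1),\qquad x_3\mapsto x_3+bg(x_2).
\]
Let $\Theta$ be an initial part of this composition, possibly with a reduced last shear. Then
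\begin{equation}\label{stretch}
|D\Theta|\les\sigma^2,\qquad|(D\Theta)^{-1}|\les\sigma,\qquad|(D\Theta)^{-1}D^2\Theta|\les b\sigma^5=k .
\end{equation}
The first bound is clear. In the inverse product, the off-diagonal parts of two consecutive factors multiply to zero. So each monomial contains at most $3m/2$ factors $b$, which gives the second bound. The third follows from the first two by the chain rule.

Let $\Phi'$ be the copy of $\Phi$ under $e_1\to e_2\to e_3\to e_1$. Let $\mathcal G$ be the set of points whose coordinates, and all $6m$ arguments of $g$ occurring in $\Phi$ and $\Phi'$, lie in $[-\pi+2\theta_0,\pi-2\theta_0]$ modulo $2\pi$. Shears preserve volume, so $|\mathcal G|\ge|\Omega|/2$. On a neighbourhood of $\mathcal G$ of width $\sim\sigma^{-2}$, both $D\Phi$ and $D\Phi'$ are constant. Choose $0\le\chi\le1$ supported there, with $\chi=1$ on $\mathcal G$ and $|\nabla^i\chi|\les\sigma^{2i}$.

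The constant value $A$ of $D\Phi$ satisfies $A/\sigma^2\to e_3\otimes e_3$. By \eqref{stretch} and $\det A=1$, its singular values are comparable to $\sigma^2,\sigma^{-1},\sigma^{-1}$. Hence there is an orthonormal frame $(n_1,n_2,n_3)\to(e_1,e_2,e_3)$ with
\[
|An_1|+|An_2|\les\sigma^{-1},\qquad|A^{-T}n_3|\les\sigma^{-2}.
\]

\smallskip
\noindent\emph{The flow.}
With $\theta=jk\,n_3\cdot x$ and $\mathsf w=n_1\sin\theta+n_2\cos\theta$, put
\[
w=\frac{\curl(\chi\mathsf w)}{jk^2}=\frac{\chi\mathsf w}k+\frac{\nabla\chi\times\mathsf w}{jk^2}.
\]
The bounds on $A$ show that the push-forward $\Phi_*w$ varies much more slowly than $w$:
\[
|\nabla^i\Phi_*w|\les(\sigma k)^{-1}(k/\sigma^2)^i .
\]
So its $C^2$ norm is $\les b$ and its $C^3$ norm is $\les b^2\sigma^3$. The shear fields obey the same two bounds. Define $w'$ from $\Phi'$ in the same way, with the same $\chi$.

The active part of the flow performs the shears of $\Phi$, then the time-one flow of $\Phi_*w$, and then undoes the shears. It repeats this with $\Phi'$ and $w'$. Each of these stages is run in time $t_0=(b\sigma k)^{-2}$, with a smooth bump as time profile. The fluid then rests for time $k^{-2}$. The mean of $a^2$ over a period is
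\begin{equation}\label{cost}
\les k^2b^2/t_0=b^8\sigma^{22}.
\end{equation}
The flow map of the active part is $\Psi=\Psi_2\circ\Psi_1$, where $\Psi_1,\Psi_2$ are the time-one flows of $w,w'$. We have $|D\Psi|\les1$ and $|D^2\Psi|\les k$. At all intermediate times the flow map satisfies \eqref{stretch}.

\smallskip
\noindent\emph{The period map.}
During the active part, let $F$ be the derivative of the flow map, and write $\varphi=F\phi$ in Lagrangian coordinates. Then $\phi\in\HH^0$, and transport and stretching disappear. Let $U$ be the propagator for $\phi$ in $\HH^0$. The period map is
\[
\mathsf T=\mathsf H\Psi_*U,\qquad\mathsf H=e^{\Delta/k^2}.
\]
Let $\partial_i$ denote Eulerian derivatives and put $\Gamma_i=F^{-1}\partial_iF$. By \eqref{stretch}, $|\Gamma_i|\les\sigma k$. The diffusion term, tested with $\zeta$, is
\[
-\sum_i\int(\partial_i\phi+\Gamma_i\phi)\cdot(\partial_i\zeta-\Gamma_i^T\zeta).
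\]

Split $\cR$ at the output frequency $b^2\sigma^3$. Conjugation by the flow costs a factor $\les\sigma^3$, and $\int\|\curl v\|_{L^\infty}dt\les b^2\sigma^3$. So the conjugated high and low parts satisfy
\[
\int\|\cR_{\rm hi}\|\,dt\les b^{-2},\qquad\int\|\cR_{\rm lo}\|_{\rm tr}\,dt\les b^4\sigma^9=o(k^3).
\]

Let $U_1$ be the propagator without $\cR_{\rm lo}$. Since $t_0\sigma^2k^2=b^{-2}$, the energy estimate for $U_1$ bounds $\sup\|\phi\|^2+\int\sum_i\|\partial_i\phi\|^2$ by $c\|\phi(0)\|^2$. The weak form then gives
\[
|((U_1-1)\phi,\zeta)|\les b^{-1}\|\phi\|\big(\|\zeta\|+k^{-1}\|\nabla\zeta\|\big).
\]
Thus $\|\mathsf H^{1/2}\Psi_*(U_1-1)\|\les1/b$. Since $\|\mathsf H^{1/2}\|_{\rm tr}\les k^3$, the operator $\mathsf H\Psi_*(U_1-1)$ has trace norm $o(k^3)$.

The difference $\mathsf D=U-U_1$ solves $\dot{\mathsf D}=\mathsf L\mathsf D+\cR_{\rm lo}(\mathsf D+U_1)$. Here the generator $\mathsf L$ of $U_1$ satisfies $(\mathsf L\phi,\phi)\le l(t)\|\phi\|^2$, with $l\ge0$ and $\int l\les1$. On any finite dimensional space of data, $d=\log\det(1+\mathsf D^*\mathsf D)$ therefore obeys
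\[
\dot d=2\tr\big((1+\mathsf D^*\mathsf D)^{-1}\mathsf D^*\dot{\mathsf D}\big)\le2l\,d+c\|\cR_{\rm lo}\|_{\rm tr}.
\]
Hence $\sum_i\log(1+s_i(\mathsf D)^2)=o(k^3)$.

Split $\mathsf D$ into its parts with singular values $\le1$ and $>1$. The first has Hilbert--Schmidt norm $o(k^{3/2})$, while that of $\mathsf H$ is $O(k^{3/2})$. With $\mathsf T_0=\mathsf H\Psi_*$ we obtain
\begin{equation}\label{split}
\begin{gathered}
\mathsf T=\mathsf T_1+\mathsf T_2,\qquad\|\mathsf T_1\|\les1,\\
\|\mathsf T_1-\mathsf T_0\|_{\rm tr}+\sum_i\log(1+s_i(\mathsf T_2))=o(k^3).
\end{gathered}
\end{equation}

\smallskip
\noindent\emph{The trace.}
On arbitrary vector fields, $\mathsf T_0$ acts on the divergence by $f\mapsto\mathsf H(f\circ\Psi^{-1})$. It also preserves the mean of divergence-free fields. Subtracting these contributions, its trace on $\HH^0$ is
\[
\tr\mathsf T_0=\int_\Omega\mathsf h(\Psi(x)-x)\,(\tr D\Psi(x)-1)\,dx-2,
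\]
where $\mathsf h$ is the kernel of $\mathsf H$. Let $\theta'$ be the phase of $w'$ at $\Psi_1(x)$, and put $\varsigma=\cos\theta\sin\theta'$. Uniformly in $x$,
\begin{align*}
k(\Psi(x)-x)&=\chi\,(\sin\theta,\ \cos\theta+\sin\theta',\ \cos\theta')+o(1),\\
D\Psi&=\big(I+j\chi\,(0,\cos\theta',-\sin\theta')\otimes e_1\big)\\
&\qquad\times\big(I+j\chi\,(\cos\theta,-\sin\theta,0)\otimes e_3\big)+o(1).
\end{align*}
So $\tr D\Psi=3-j^2\chi^2\varsigma+o(1)$. On cubes of side $b/k$, the function $\chi$ is asymptotically constant and $(\theta,\theta')$ is asymptotically equidistributed. Writing $\langle\cdot\rangle$ for the mean over both phases,
\[
k^{-3}\tr\mathsf T_0=(4\pi)^{-3/2}\int_\Omega\big\langle(2-j^2\chi^2\varsigma)\,e^{-\chi^2(1+\varsigma)/2}\big\rangle dx+o(1).
\]
The quantity $-\langle\varsigma e^{-\chi^2\varsigma/2}\rangle=\langle\varsigma\sinh(\chi^2\varsigma/2)\rangle$ is nonnegative, and on $\mathcal G$ it is a positive absolute constant. Also $\|\Psi_*\|\le(2+j)^2$ for large $b$. Hence
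\begin{equation}\label{trace}
\tr\mathsf T_0\ge c_2j^2k^3,\qquad\sum_i\log(1+s_i(\mathsf T_0))\le c_3(\log j)^{5/2}k^3 .
\end{equation}

\smallskip
\noindent\emph{Counting eigenvalues.}
Let $\mu_i$ be the eigenvalues of $\mathsf T$. Fix $\rho\in(0,1)$, independent of $b$, with $\rho\|\mathsf T_1\|\le1/2$. By \eqref{split}, the function
\[
\mathsf d(\zeta)=\frac{\det(1-\zeta\mathsf T)}{\det(1-\zeta\mathsf T_1)}=\det\big(1-\zeta(1-\zeta\mathsf T_1)^{-1}\mathsf T_2\big)
\]
is holomorphic on $|\zeta|\le\rho$, with $\mathsf d(0)=1$ and $|\mathsf d|\le e^{o(k^3)}$.

We use Landau's lemma \cite[\S3.9]{Ti}: for such a function with $|\mathsf d|<e^N$ and $N>1$, one has $|\mathsf d'(0)+\sum1/\zeta_i|\le cN/\rho$, where the sum runs over the zeros with $|\zeta_i|\le\rho/2$. Here $\mathsf d'(0)=\tr\mathsf T_1-\sum\mu_i$ by Lidskii's theorem \cite{Si}. Therefore
\[
\sum_{|\mu_i|<2/\rho}\mu_i=\tr\mathsf T_0+o(k^3).
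\]
Next we use Weyl's inequality $\prod(1+|\mu_i|)\le\prod(1+s_i)$, and the fact that $s_{3i-2}$ of a sum of three operators is at most the sum of their $s_i$. With \eqref{split} and \eqref{trace} these give
\[
\sum_{|\mu_i|\le1}|\mu_i|\le2\sum_i\log(1+s_i(\mathsf T))\le6c_3(\log j)^{5/2}k^3+o(k^3).
\]
Take $j$ with $c_2j^2>6c_3(\log j)^{5/2}$. Then the number of eigenvalues with $1<|\mu_i|<2/\rho$ is $\gtrsim k^3=b^3\sigma^{15}$. Comparing with \eqref{cost}, and taking $m$ large, proves the first assertion.

The map $S$ is smooth and has a compact derivative. So the periodic solution has a local unstable manifold whose dimension is the number of these multipliers, and on which $S^{-1}$ is a contraction in an adapted norm \cite{HPS}. A small closed ball $\cX$ in this manifold is compact and negatively invariant. Its mean dissipation $D(\cX)$ is that of the periodic solution. Together with Theorem~\ref{upper}, this proves the second assertion.
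\end{proof}

\begin{remark}
The forces in Theorem~\ref{lower} depend on time, and other solutions with the same force may dissipate more. For the global attractor under a steady force, Theorem~\ref{upper} shows that the best exponent of $D$ is at most $15/22$. Its exact value remains open.
\end{remark}

\end{document}
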